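\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\be}{\mathbf e}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\GL}{\mathrm{GL}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title[Line bundles on Hilbert and Quot schemes]{Base point freeness and very ampleness on Hilbert and Quot schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We consider the Quot scheme of a trivial bundle on $\PP^n$, in characteristic zero and for an arbitrary Hilbert polynomial, and the group generated by its Pl\"ucker line bundles. We give $n+1$ explicit generators of this group, and we prove that each of them is globally generated and that their product is very ample. The result is optimal when the Gotzmann decomposition of the polynomial has no gaps, for instance on every Hilbert scheme containing a nondegenerate variety of codimension at least two. In that case every nef line bundle of the group is globally generated, every ample one is very ample, and both properties are tested on at most $n+1$ rational curves. The statements hold on the whole scheme, with its possibly non-reduced structure. The sections are built from a monomial ideal that we attach to each Borel-fixed point.

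\section{Introduction}

On a Grassmannian, and more generally on a flag variety, a nef line bundle is globally generated and an ample line bundle is very ample. Both properties are read from the degrees on the Schubert lines. We show here that the line bundles provided by Grothendieck's construction behave in the same way on Hilbert and Quot schemes of projective space, under a mild condition on the Hilbert polynomial. This is so although these schemes are in general reducible, non-reduced and arbitrarily singular \cite{Vakil}.

We work over an algebraically closed field $k$ of characteristic zero. Let $Q$ be a nonempty Quot scheme, parametrising the exact sequences
\[
0\to K\to \cO_{\PP^n}^{\,r}\to F\to 0
\]
in which $F$ has Hilbert polynomial $p$. We assume that $n\ge1$ and that the rank $s$ of $K$ is positive. The Hilbert scheme is the case $r=s=1$. If $\cF$ is the universal quotient and $\pi\colon Q\times\PP^n\to Q$ is the projection, the formula
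\[
\lambda(\gamma)=\det R\pi_*(\cF\Lt\gamma)
\]
defines a homomorphism $\lambda\colon K_0(\PP^n)\to\mathrm{Pic}(Q)$. The elements of its image are the \emph{determinant line bundles}. For large $m$, the bundle $\lambda_m=\lambda(\cO(m))$ defines the Pl\"ucker embedding of $Q$ in degree $m$ \cite{Grothendieck}, and these bundles generate the image of $\lambda$. The problem we consider is to decide which determinant line bundles are globally generated and which are very ample.

For the bundles $\lambda_m$ themselves, effective results follow from the regularity theorem of Gotzmann \cite{Gotzmann78} and from its extension to modules \cite{Dellaca}. Other globally generated bundles come from the Chow morphism \cite{KM} and from the intermediate morphisms that Fogarty constructed by cutting with general linear subspaces \cite{Fogarty69}.

Whole cones of line bundles have been described in small dimension. Str\o mme computed the nef cone of the Quot schemes of $\PP^1$ \cite{Stromme}, and Gangopadhyay and Sebastian treated Quot schemes on other curves \cite{GS1,GS2}. For points in the plane, the answer follows from \cite{Fogarty73,CG,LQZ}. The work closest to ours is that of Gotzmann \cite{Gotzmann11,Gotzmann14}, who determined the cone of curves and the ample cone of the Hilbert scheme of curves in $\PP^3$ of degree $d\geq 3$ and genus $g\le (d-2)^2/4$.

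In general, regularity alone does not reach the boundary of the nef cone. Already for curves, one has to subtract a large multiple of the Chow bundle from a Pl\"ucker bundle (Example \ref{ex:curves}). Thus we need Pl\"ucker coordinates which are divisible by high powers of a Chow form and which do not vanish at a prescribed point of $Q$. In higher dimension, one such division is required for each dimension of linear sections.

We now introduce the notation for our results. Write $K_0(\PP^n)=\ZZ[t]/(h^{n+1})$, where $t=[\cO(-1)]$ and $h=1-t$ is the class of a hyperplane. There are unique integers $0=\rho_0\le\rho_1\le\dots\le\rho_n$ such that
\begin{equation}\label{eq:class}
[K]=s-\sum_{i=1}^n\,(t^{\rho_{i-1}}-t^{\rho_i})\,h^{i-1}.
\end{equation}
Equivalently, $p$ has the Gotzmann decomposition
\[
p(m)=(r-s)\binom{m+n}{n}+\sum_{i=1}^n\ \sum_{\rho_{i-1}\le e<\rho_i}\binom{m-e+n-i}{n-i}.
\]
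We put $b_i=\rho_i-\rho_{i-1}$. For a Hilbert scheme, $\rho_n$ is the Gotzmann number of $p$. For $1\le j\le n+1$ let
\begin{equation}\label{eq:cj}
c_j=h^n+\sum_{i=j}^n t^{\rho_i+1}h^{i-1},\qquad \delta_j(\gamma)=\chi(c_j\cdot\gamma).
\end{equation}
Since $c_j\equiv h^{j-1}$ modulo $h^j$, the $c_j$ form a basis of $K_0(\PP^n)$. The Euler pairing is unimodular, so there is a dual basis $\theta_1,\dots,\theta_{n+1}$, and $\gamma=\sum_j\delta_j(\gamma)\theta_j$ for every $\gamma$. We set $\Theta_j=\lambda(\theta_j)$.

\begin{theoremA}
For all $n$, $r$ and $p$, the line bundles $\Theta_1,\dots,\Theta_{n+1}$ are globally generated on $Q$, and $\Theta_1\otimes\dots\otimes\Theta_{n+1}$ is very ample.
\end{theoremA}

We say that $p$ \emph{has no gaps} if there is an index $j_0\le n$ such that $b_j=0$ for $j<j_0$ and $b_j>0$ for $j_0\le j\le n$. This holds for the Hilbert polynomial of every integral nondegenerate variety of codimension at least two (Proposition \ref{prop:gaps}). When $p$ has no gaps, we let $J$ be the set formed by
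\begin{itemize}
\item the indices $j_0,\dots,n$,
\item the index $1$, if $s<r$,
\item the index $n+1$, if $s\ge2$ or $\rho_n-\rho_1\ge2$.
\end{itemize}

\begin{theoremB}
Assume that $p$ has no gaps. Then the $\Theta_j$ with $j\in J$ form a basis of the group of determinant line bundles, and there are rational curves $C_j\subset Q$, $j\in J$, on which $\lambda(\gamma)$ has degree $\delta_j(\gamma)$. Moreover:
\begin{enumerate}[1)]
\item $\lambda(\gamma)$ is globally generated $\iff$ it is nef $\iff$ $\delta_j(\gamma)\ge0$ for all $j\in J$;
\item $\lambda(\gamma)$ is very ample $\iff$ it is ample $\iff$ $\delta_j(\gamma)>0$ for all $j\in J$.
\end{enumerate}
\end{theoremB}

In particular every face of the cone of nef determinant line bundles defines a contraction of $Q$. Among the projective embeddings given by determinant line bundles there is a smallest one, and in it all the curves $C_j$ are lines.

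We point out the limits of these statements. We do not compute the full N\'eron--Severi group of $Q$. Theorem B describes the whole nef cone exactly when that group has rank $|J|$, as it does for the space curves studied by Gotzmann. When $p$ has gaps, Theorem A still applies, but we do not claim that it is optimal.

\subsection*{Overview of the proof of Theorem A}
By the Borel fixed point theorem, it is enough to produce sections near the Borel-fixed points of $Q$.

In Section \ref{sec:sections} we consider sheaves $G=\widetilde\fa(m)$, where $\fa$ is a monomial ideal whose quotient is filtered by pieces generated in small degree. Exterior products of forms of $\fa_m$ give sections of $\lambda(G)$ on an open subset of $Q$, which need not be dense. To extend them we let the coordinates vary. At every point of $Q$, the changes of coordinates for which the construction fails have codimension at least two, and a depth argument concludes.

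In Section \ref{sec:ideal} we attach such an ideal to each Borel-fixed point. It is built one variable at a time, and in low degree it contains only the monomials required for the section to be nonzero at the point. A count of monomials gives $\delta_j(G)\le0$ for $j\le n$. Hence $\theta_{n+1}$ is the sum of $[G]$ and of a nonnegative combination of $\theta_1,\dots,\theta_n$, which allows an induction. Running the construction with one more monomial separates points and tangent vectors.

\section{Generalities and Borel-fixed points of the Quot scheme}\label{sec:general}

Let $S=k[x_1,\dots,x_{n+1}]$ and let $\be_1,\dots,\be_r$ be the basis of $S^r$. A monomial of $S^r$ is a product $u\be_\alpha$, where $u$ is a monomial of $S$. We factor any monomial as $v=v_{\le j}v_{>j}$, where $v_{>j}$ collects the variables $x_{j+1},\dots,x_{n+1}$ and $v_{\le j}$ collects the rest, including $\be_\alpha$.

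An \emph{upward move} replaces one factor $x_l$ of a monomial by $x_i$ with $i<l$. A \emph{downward move} is the inverse operation. A monomial submodule is \emph{strongly stable} if its set of monomials is closed under upward moves. It is \emph{lexicographic} if it is spanned in each degree by the largest monomials, for the order in which $u\be_\alpha>u'\be_\beta$ when $\alpha<\beta$, or when $\alpha=\beta$ and $u>_{\rm lex}u'$. We use the following classical results.

\begin{theorem}\label{th:classical}\
\begin{enumerate}
\item {\rm(Macaulay, Hulett \cite{Hulett})} Every graded submodule of $S^r$ has the Hilbert function of a lexicographic submodule.
\item {\rm(See \cite{RS})} The saturation of a nonzero lexicographic ideal is an ideal $I=(g_1,\dots,g_n)$ with
\[
g_i=x_1^{b_1}\cdots x_i^{b_i}\,x_i\quad(i<n),\qquad g_n=x_1^{b_1}\cdots x_n^{b_n},
\]
for some integers $b_i\ge0$.
\item {\rm(Eliahou--Kervaire \cite{EK})} A strongly stable ideal generated in degrees at most $e$ is $e$-regular.
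\end{enumerate}
\end{theorem}

We identify a point of $Q$ with its kernel $K$, and we write $N=\bigoplus_m H^0(K(m))\subset S^r$. The saturation of the lexicographic module with the Hilbert function of $N$ is
\[
L=S\be_1\oplus\dots\oplus S\be_{s-1}\oplus I\be_s,
\]
with $I$ as above. The monomials outside $I$ are those of the spaces $x_1^{b_1}\cdots x_{i-1}^{b_{i-1}}x_i^a\,k[x_{i+1},\dots,x_{n+1}]$ with $a<b_i$. This gives \eqref{eq:class} with $\rho_i=b_1+\dots+b_i$. The $i$-th term of the sum in \eqref{eq:class} is congruent to $b_ih^i$ modulo $h^{i+1}$, so the $b_i$ and the module $L$ depend only on $Q$. If $g_i$ has degree larger than $\rho_n$, it is a multiple of $g_n$. Hence $L$ is $\rho_n$-regular.

A linear subspace $\Lambda$ is \emph{transverse} to $F$ if $\mathcal Tor_i(F,\cO_\Lambda)=0$ for all $i>0$. The transverse $j$-planes form a dense open subset of the Grassmannian. For such a $j$-plane, $K|_\Lambda$ is a subsheaf of $\cO_\Lambda^r$, and reducing \eqref{eq:class} modulo $h^{j+1}$ shows that its invariants are $\rho_1,\dots,\rho_j$.

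The next lemma is the form of Gotzmann's regularity theorem that we need; compare \cite{Gotzmann78,Dellaca}.

\begin{lemma}\label{lem:reg}
For every $K\in Q$, the sheaf $K$ is $\rho_n$-regular, and $h^0(K(m))\le\dim L_m$ for all $m$, with equality for $m\ge\rho_n-1$.
\end{lemma}

\begin{proof}
The inequality follows from the construction of $L$. By induction on $n$, the restriction of $K$ to a transverse hyperplane is $\rho_{n-1}$-regular. The restriction sequence and Serre vanishing give $H^i(K(m))=0$ for $i\ge2$ and $m\ge\rho_{n-1}-i$. For $m\geq\rho_n-1$ we have $\chi(K(m))=\dim L_m$, because $L$ is saturated and $\rho_n$-regular. Therefore $h^1(K(m))=h^0(K(m))-\dim L_m\le0$.
\end{proof}

\begin{lemma}\label{lem:codim2}
Fix a point of $Q$. The following subsets of the Grassmannian of $j$-planes are closed, and are empty or of codimension at least two:
\begin{enumerate}
\item for $j<n$, the $j$-planes contained in no transverse $(j+1)$-plane;
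\item for $j>0$, the $j$-planes containing no transverse $(j-1)$-plane.
\end{enumerate}
\end{lemma}

\begin{proof}
Their complements are images of open subsets of flag varieties, so they are closed. The second set is empty if $j=n$. Suppose $j<n$. A transverse $(j+1)$-plane contains a pencil of $j$-planes, and a transverse $(j-1)$-plane is contained in one. So each of the two sets is disjoint from some line of the Grassmannian. It cannot contain a prime divisor, since all prime divisors of a Grassmannian are ample.
\end{proof}

We use two opposite flags:
\begin{align*}
\Lambda_j&=V(x_{j+2},\dots,x_{n+1})&&(0\le j\le n),\\
\Pi_j&=V(x_1,\dots,x_{j-1})&&(1\le j\le n+1).
\end{align*}
Thus $\Lambda_j$ is a $j$-plane with coordinate ring $S^{(j)}=k[x_1,\dots,x_{j+1}]$, and $[\cO_{\Pi_j}]=h^{j-1}$.

The group $\GL_{n+1}\times\GL_r$ acts on $Q$ and preserves the isomorphism class of each determinant line bundle. Let $B$ be the Borel subgroup which preserves the spaces $\langle x_1,\dots,x_i\rangle$ and $\langle\be_1,\dots,\be_\alpha\rangle$. As the characteristic is zero, a $B$-stable subspace of $S^r_m$ is spanned by a set of monomials closed under upward moves \cite[\S15.9]{Eisenbud}.

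Let $K$ be a $B$-fixed point, so that $N$ is strongly stable and saturated. Put $N_j=N:x_{j+1}^\infty$ for $0\le j\le n$, and $N_{-1}=S^r$. By strong stability, $N_j$ is obtained by setting $x_{j+1}=\dots=x_{n+1}=1$ in the generators of $N$. Hence $N_j$ is strongly stable, a monomial $v$ lies in $N_j$ if and only if $v_{\le j}$ does, and
\[
S^r=N_{-1}\supset N_0\supset\dots\supset N_n=N .
\]
We write $N^{(j)}=N_j\cap (S^{(j)})^r$, so that $N_j=S\cdot N^{(j)}$. The same notation applies to $L$.

\begin{lemma}\label{lem:borel}
Let $K$ be a $B$-fixed point.
\begin{enumerate}
\item All the $\Lambda_j$ are transverse to $F$. For $j\geq1$, the saturated module of $K|_{\Lambda_j}$ is $N^{(j)}$, and $N_j$ is generated in degrees at most $\rho_j$.
\item For $0\le i\le n$, let $R_i$ be the set of monomials $\mu\in N_{i-1}\setminus N_i$ with $\mu=\mu_{\le i}$. Its elements have degree $0$ if $i=0$, and degree less than $\rho_i$ if $i\geq 1$. The sheaf associated with $N_{i-1}/N_i$ has a filtration with quotients $\cO_{\Pi_{i+1}}(-\deg\mu)$, $\mu\in R_i$.
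\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $B$-orbit of $\Lambda_j$ is dense in the Grassmannian, so it contains a transverse $j$-plane. Since $K$ is fixed, $\Lambda_j$ is transverse. The sheaf $K|_{\Lambda_j}$ is defined by the strongly stable module $N\cap(S^{(j)})^r$. The saturation of this module is its saturation with respect to the last variable $x_{j+1}$, which is $N^{(j)}$. The bound on the generators follows from Lemma \ref{lem:reg} applied on $\Lambda_j$.

(2) Let $i\ge1$ and $\mu\in R_i$. For large $a$, the monomial $\mu x_i^a$ lies in $N\subset N_i$, so it is divisible by a generator $g$ of $N_i$ of degree at most $\rho_i$. Write $g=g'x_i^e$, where $g'$ divides $\mu$. If $\deg\mu\ge\rho_i$, then $\mu/g'$ has a divisor $u$ of degree $e$. The monomial $g'u$ is obtained from $g$ by upward moves and divides $\mu$, which contradicts $\mu\notin N_i$. Thus $\deg\mu<\rho_i$.

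For every $i\geq 0$, it follows that $N_{i-1}/N_i$ is the tensor product of $k[x_{i+1},\dots,x_{n+1}]$ with a graded $k[x_1,\dots,x_i]$-module of finite length with basis $R_i$. A composition series of the latter gives the filtration.
\end{proof}

\section{Sections attached to a moving flag}\label{sec:sections}

In this section we construct global sections of determinant line bundles. The use of determinants of complexes over a family of linear subspaces goes back to the construction of the Chow morphism \cite{Fogarty69,KM}. For a single generic linear form $\ell$, the factorisation of an exterior product of forms divisible by $\ell$ appears in \cite[\S6]{ER}.

\begin{definition}\label{def:adm}
Let $0\le q\le n$ and $m\ge\rho_q-1$. A monomial ideal $\fa\subset S^{(q)}$ is \emph{$m$-admissible} if $S^{(q)}/\fa$ has a finite filtration by graded submodules whose quotients are of the form
\[
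S^{(j-1)}(-e),\qquad 1\le j\le q,\quad e\le m-\rho_j .
\]
The filtration is empty for the unit ideal. We regard $G=\widetilde\fa(m)\subset\cO_{\Lambda_q}(m)$ as a sheaf on $\PP^n$.
\end{definition}

Fix such $q$, $m$, $\fa$ and $G$. Given a point of $Q$, we say that $g\in\GL_{n+1}$ is \emph{good} if
\begin{itemize}
\item for every $j<n$, the $j$-plane $g\Lambda_j$ lies in a transverse $(j+1)$-plane, and
\item when $q>0$, the $q$-plane $g\Lambda_q$ contains a transverse $(q-1)$-plane.
\end{itemize}
By Lemma \ref{lem:codim2}, the elements which are not good form a closed subset of codimension at least two. We write $gG$ for the translate of $G$.

\begin{lemma}\label{lem:amplitude}
If $g$ is good, then $\HH^i(F\Lt gG)=0$ for $i\notin\{-1,0\}$. If all the $g\Lambda_j$ are transverse, this group vanishes for all $i\ne0$.
\end{lemma}

\begin{proof}
After a change of coordinates we may assume $g=1$. Let $j<n$ and let $\Lambda'\supset\Lambda_j$ be a transverse $(j+1)$-plane. The sheaf $K|_{\Lambda'}$ is torsion free on $\Lambda'$, and it is $\rho_{j+1}$-regular by Lemma \ref{lem:reg}. Hence $K_j:=K\Lt\cO_{\Lambda_j}$ is a sheaf, and it is $\rho_{j+1}$-regular. We also put $K_n=K$. Then $F\Lt\cO_{\Lambda_j}$ is the cone of a map of sheaves $K_j\to\cO_{\Lambda_j}^r$, so its twists have no hypercohomology in degrees below $-1$.

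Consider the sequence
\begin{equation}\label{eq:GT}
0\to G\to\cO_{\Lambda_q}(m)\to T\to0 .
\end{equation}
The sheaf $T$ is filtered by sheaves $\cO_{\Lambda_{j-1}}(a)$ with $a\ge\rho_j$. It follows that $\HH^i(F\Lt G)=0$ for $i<-1$. If all the $\Lambda_j$ are transverse, the complexes $F\Lt\cO_{\Lambda_j}$ are sheaves, and we get the vanishing for $i<0$. In that case $g=1$ is good, so it remains to treat $i>0$ for good $g$.

First, $H^i(K_q(m))=0$ for $i\ge2$. This is clear if $q=0$. Otherwise, let $\Lambda''$ be a transverse hyperplane of $\Lambda_q$. There is an exact triangle $K_q(-1)\to K_q\to K|_{\Lambda''}$, and $K|_{\Lambda''}$ is $\rho_{q-1}$-regular. Hence $H^i(K_q(a))\to H^i(K_q(a+1))$ is injective for $i\ge2$ and $a\ge m$, and we conclude by Serre vanishing. As $m\ge-1$, the sheaf $\cO_{\Lambda_q}(m)$ has no higher cohomology. Therefore
\[
\HH^i(F\Lt\cO_{\Lambda_q}(m))=0\qquad(i>0).
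\]

Next, for $a\ge\rho_j$, neither $K_{j-1}(a)$ nor $\cO_{\Lambda_{j-1}}(a)$ has higher cohomology, and $H^0(\cO_{\Lambda_{j-1}}(a))=S^{(j-1)}_a$. Using the filtration we see that $K\Lt T$ and $T$ have no higher cohomology and that $H^0(T)=(S^{(q)}/\fa)_m$. Hence $\HH^i(F\Lt T)=0$ for $i>0$, and the composition
\[
(S^{(q)}_m)^r\to H^0(T)^r\to\HH^0(F\Lt T)
\]
is surjective. It factors through $\HH^0(F\Lt\cO_{\Lambda_q}(m))$. The long exact sequence obtained from \eqref{eq:GT} now gives $\HH^i(F\Lt G)=0$ for $i>0$.
\end{proof}

Let $Q_G\subset Q$ be the open subset where $\HH^i(F\Lt G)=0$ for all $i\neq0$. By Lemmas \ref{lem:borel} and \ref{lem:amplitude}, it contains every $B$-fixed point. Over $Q_G$, the complex $R\pi_*(\cF\Lt G)$ is a vector bundle $\mathcal V$ of rank $d=\chi([F]\cdot[G])$. The map $G^r\to\cF\Lt G$ turns each element of $\fa_m^{\oplus r}$ into a section of $\mathcal V$.

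\begin{proposition}\label{prop:extend}
For all $u_1,\dots,u_d\in\fa_m^{\oplus r}$, the section $u_1\wedge\dots\wedge u_d$ of $\det\mathcal V$ extends to a section of $\lambda(G)$ on $Q$. (For $d=0$ the section in question is $1$.)
\end{proposition}

\begin{proof}
Let $Y=Q\times\GL_{n+1}$. Let $\mathcal G$ be the pull-back of $G$ under $(g,x)\mapsto g^{-1}x$, and let $\mathcal C$ be the derived direct image on $Y$ of $\cF\Lt\mathcal G$. It is a perfect complex whose derived fibre at $(K,g)$ is $R\Gamma(F\Lt gG)$. The $u_i$ pull back to sections of $\mathcal G^r$, so they define a map $\cO_Y^d\to\mathcal C$. Its cone $\mathcal D$ has rank zero, and $\det\mathcal D=\det\mathcal C$.

Let $\Omega\subset Y$ be the open subset where the derived fibres of $\mathcal D$ have cohomology only in degrees $-1$ and $0$. Locally on $\Omega$, the complex $\mathcal D$ is represented by a square matrix placed in these degrees. Two such representatives differ locally by changes of bases and by adding identity blocks. So the determinants of these matrices glue to a section $\sigma$ of $\det\mathcal D$ on $\Omega$; see \cite{KM}. On $Q_G\times\{1\}$ we have $\sigma=u_1\wedge\dots\wedge u_d$.

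By Lemma \ref{lem:amplitude}, the set $\Omega$ contains $(K,g)$ whenever $g$ is good for $K$. Thus $Y\setminus\Omega$ has codimension at least two in every closed fibre of $Y\to Q$, and hence in every fibre. This projection is smooth, so the local rings of $Y$ have depth at least two at all points of $Y\setminus\Omega$, whatever the singularities of $Q$. Consequently every section of a line bundle over $\Omega$ extends uniquely to $Y$. We extend $\sigma$ and restrict it to $Q\times\{1\}$.
\end{proof}

\section{The monomial ideal attached to a Borel-fixed point}\label{sec:ideal}

In this section we fix
\begin{itemize}
\item a $B$-fixed point $K$, with modules $N$ and $N_j$ as in Section \ref{sec:general},
\item an integer $m\ge\rho_n-1$,
\item a set $W$ of monomials of $N$ of degree $m$, closed under upward moves.
\end{itemize}
Let $U$ be the set of monomials of $S^r$ of degree $m$ which are not in $W$. It is closed under downward moves. It consists of the monomials of degree $m$ outside $N$, together with a number $w$ of monomials of $N$. We will need only $w=0$ and $w=1$.

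\begin{definition}
Put $\fa_{n+1}=S$. For $j=n,n-1,\dots,1$, let $A_j$ be the set of monomials $\nu\in\fa_{j+1}\cap k[x_{j+1},\dots,x_{n+1}]$ which satisfy at least one of the conditions
\begin{enumerate}[(i)]
\item $\deg\nu>m-\rho_j$;
\item $\nu=v_{>j}$ for some $v\in U\cap N_j$.
\end{enumerate}
Let $\fa_j\subset\fa_{j+1}$ be the ideal of $S$ generated by $A_j$. We put $\fa=\fa_1$ and $G=\widetilde\fa(m)$.
\end{definition}

In this section a subscript on $\fa$ or on $N$ always refers to these filtrations, and not to a degree.

\begin{lemma}\label{lem:ideal}
Let $1\le j\le n$.
\begin{enumerate}
\item A monomial $u$ of $S$ lies in $\fa_j$ if and only if $u_{>j}\in A_j$. The monomials of $\fa_j$ are closed under downward moves.
\item The ideal $\fa_j$ is generated in degrees at most $m-\rho_j+1$.
\item The module $\fa_{j+1}/\fa_j$ is filtered by modules $S^{(j-1)}(-e)$ with $e\le m-\rho_j$. In particular $\fa$ is $m$-admissible.
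\item If $v\in U\cap N_j$ lies in $\fa_{j+1}S^r$, then it lies in $\fa S^r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) and (2) by descending induction on $j$.

(1) Let $\nu\in A_j$ and $l>j$. We show that $x_l\nu\in A_j$. If $\deg\nu\ge m-\rho_j$, then $x_l\nu$ satisfies (i). Otherwise $\nu=v_{>j}$ with $v\in U\cap N_j$ and $\deg v_{\le j}>\rho_j$. Since $N_j$ is generated in degrees at most $\rho_j$, there is $i\le j$ such that $v_{\le j}/x_i\in N_j$. The monomial $v'=x_lv/x_i$ lies in $N_j$, and it lies in $U$ because it comes from $v$ by a downward move. As $v'_{>j}=x_l\nu$, condition (ii) holds. This proves the first assertion.

A downward move applied to $\nu$ preserves (i), preserves (ii), and by induction preserves membership in $\fa_{j+1}$. So $A_j$ is closed under downward moves. A downward move on a monomial $u$ either leaves $u_{>j}$ unchanged, or multiplies it by a variable, or acts on it by a downward move. The second assertion follows.

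(2) The ideal $\fa_{j+1}$ is generated in degrees at most $m-\rho_j+1$: by induction if $j<n$, and because $m-\rho_n+1\ge0$ if $j=n$. Hence a monomial of $A_j$ of larger degree is a multiple of a monomial of $\fa_{j+1}$ of degree exactly $m-\rho_j+1$. The latter satisfies (i).

(3) By (1), the module $\fa_{j+1}/\fa_j$ is the tensor product of $k[x_1,\dots,x_j]$ with a graded $k[x_{j+1},\dots,x_{n+1}]$-module. By (i), this last module vanishes in degrees above $m-\rho_j$. We take a composition series of it.

(4) We have $v_{>j}\in\fa_{j+1}$, so $v_{>j}\in A_j$ by (ii), and $v\in\fa_jS^r$. Since $N_j\subset N_{j-1}$, the argument can be repeated down to $\fa_1$.
\end{proof}

For the next lemma we set $\rho_{n+1}=m$. With this convention, $e<\rho_i$ and $i<j\le n+1$ always imply $e\le\rho_j$.

\begin{lemma}\label{lem:restrict}
Let $1\le j\le n+1$ and $e\le\rho_j$. Then $G\Lt\cO_{\Pi_j}(-e)$ is a sheaf without higher cohomology. Its Euler characteristic $\chi(t^eh^{j-1}[G])$ is the number of monomials of degree $m-e$ in $\fa_j\cap k[x_j,\dots,x_{n+1}]$.
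\end{lemma}

\begin{proof}
By Lemma \ref{lem:ideal}(3), the module $\fa_j/\fa$ is supported on $V(x_j,\dots,x_{n+1})$, which is disjoint from $\Pi_j$. So we may replace $\fa$ by $\fa_j$. If $j=n+1$, then $\Pi_j$ is a point and both numbers are $1$.

Let $j\le n$. The generators of $\fa_j$ do not involve $x_1,\dots,x_j$. Hence the derived restriction of $\widetilde{\fa_j}$ to $\Pi_j$ is the sheaf of the ideal $\fa_j\cap k[x_j,\dots,x_{n+1}]$, and this ideal is saturated. By Lemma \ref{lem:ideal}, it is strongly stable for the reverse order of the variables and is generated in degrees at most $m-\rho_j+1$. By Theorem \ref{th:classical}(3), its sheaf has no higher cohomology in degrees at least $m-\rho_j$.
\end{proof}

For $-1\le j\le n$, let $d_j$ be the number of monomials of degree $m$ which lie in $N_j$ and in $\fa S^r$, but not in $N$. We write $[M]$ for the class of the sheaf associated with a graded module $M$.

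\begin{lemma}\label{lem:count}
We have $\chi([N_j/N]\cdot[G])=d_j$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:borel}(2) and \ref{lem:restrict}, the left-hand side counts the monomials $v=\mu\nu$ of degree $m$ with
\[
j<i\le n,\qquad\mu\in R_i,\qquad\nu\in\fa_{i+1}\cap k[x_{i+1},\dots,x_{n+1}].
\]
For a given $i$, these are the monomials of degree $m$ of $N_{i-1}\setminus N_i$ which lie in $\fa_{i+1}S^r$. It remains to see that they all lie in the smaller module $\fa S^r$. This is clear for $i=0$. For $i\ge1$ we have $\deg\mu<\rho_i$, so $\nu\in A_i$ by (i), and $v\in\fa_iS^r$. This settles $i=1$. For $i\ge2$ we have $v\in U\cap N_{i-1}$, and Lemma \ref{lem:ideal}(4) applies.
\end{proof}

\begin{proposition}\label{prop:key}
The $m$-admissible ideal $\fa$ has the following properties.
\begin{enumerate}
\item The monomials of degree $m$ of $\fa S^r$ outside $N$ form a basis of $\HH^0(F\Lt G)$, and the map $\HH^0(F\Lt G)\to H^0(F(m))$ is injective.
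\item The $w$ monomials of $U\cap N$ lie in $\fa S^r$.
\item We have $\delta_{n+1}(G)=1$, and $\delta_j(G)\le w$ for $1\le j\le n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $K\in Q_G$, Lemma \ref{lem:count} with $j=-1$ shows that the number of these monomials is the dimension of $\HH^0(F\Lt G)$. Their images in $H^0(F(m))$ are linearly independent, because $N$ is a saturated monomial module.

(2) This is Lemma \ref{lem:ideal}(4) with $j=n$.

(3) The number $\delta_{n+1}(G)$ is the rank of $G$. Let $j\le n$. From $t^{\rho_i+1}h^{i-1}=t^{\rho_i}h^{i-1}-t^{\rho_i}h^i$ and $t^{\rho_n}h^n=h^n$ we get
\begin{equation}\label{eq:cj2}
c_j=t^{\rho_j}h^{j-1}-\sum_{i>j}(t^{\rho_{i-1}}-t^{\rho_i})h^{i-1}=t^{\rho_j}h^{j-1}-[L_j/L].
\end{equation}
For the second equality, note that $L_j$ is the lexicographic module with exponents $b_1,\dots,b_j,0,\dots,0$. As $[L]=[N]$, this can be rewritten as
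\begin{equation}\label{eq:three}
c_j=t^{\rho_j}h^{j-1}-[N_j/N]-\bigl([L_j]-[N_j]\bigr).
\end{equation}
We pair each of the three terms with $G$.

By Lemma \ref{lem:restrict}, the first term gives the number of $\nu\in A_j$ of degree at most $m-\rho_j$. Such a $\nu$ does not satisfy (i), so $\nu=v_{>j}$ for some $v\in U\cap N_j$. This $v$ lies in $\fa S^r$ by Lemma \ref{lem:ideal}(4), and distinct $\nu$ give distinct $v$. The set $U\cap N_j\cap\fa S^r$ has $d_j+w$ elements. Therefore
\[
\chi(t^{\rho_j}h^{j-1}[G])\le d_j+w .
\]

The second term gives $d_j$, by Lemma \ref{lem:count}.

For the third term, let $\varepsilon_e$ be the dimension of $L^{(j)}$ in degree $e$ minus that of $N^{(j)}$. Lemma \ref{lem:reg}, applied on $\Lambda_j$, shows that $\varepsilon_e\ge0$ for all $e$ and that $\varepsilon_e=0$ for $e\ge\rho_j$. The modules $L_j$ and $N_j$ are obtained from $L^{(j)}$ and $N^{(j)}$ by adjoining $n-j$ variables, so their Hilbert series differ by $\sum_e\varepsilon_et^e/(1-t)^{n-j}$. The class of a module is its Hilbert series multiplied by $(1-t)^{n+1}$. Hence
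\[
[L_j]-[N_j]=\sum_{0\le e<\rho_j}\varepsilon_e\,t^eh^{j+1}.
\]
This class is zero if $j=n$. If $j<n$, its pairing with $G$ is nonnegative, by Lemma \ref{lem:restrict} applied to $\Pi_{j+2}$.

Altogether \eqref{eq:three} gives $\delta_j(G)\le(d_j+w)-d_j=w$.
\end{proof}

\section{The proof of Theorem A}

\noindent\textbf{Claim 1.} For $0\le q\le n$, the line bundle $\Theta_{q+1}$ is globally generated.

\begin{proof}
We argue by induction on $q$. The base locus of $\Theta_{q+1}$ is closed and $B$-stable. By the Borel fixed point theorem, it suffices to show that it contains no $B$-fixed point $K$.

If $q=0$, take $m=0$ and the unit ideal of $S^{(0)}$. Then $G$ is the structure sheaf of the point $\Lambda_0$, and $[G]=\theta_1$. The vectors $\be_\alpha$ span the fibre of $F$ at this point, so Proposition \ref{prop:extend} gives a section which is nonzero at $K$.

Let $q\ge1$. By Lemma \ref{lem:borel}, the sheaf $K|_{\Lambda_q}$ is a Borel-fixed point of the Quot scheme of $\Lambda_q$ with invariants $\rho_1,\dots,\rho_q$. We apply Proposition \ref{prop:key} to it, with $m=\rho_q-1$ and $w=0$. We obtain an $m$-admissible ideal of $S^{(q)}$, and we regard the associated sheaf $G$ as a sheaf on $\PP^n$. Since $\Lambda_q$ is transverse, $F\Lt G$ may be computed on $\Lambda_q$. By Propositions \ref{prop:key}(1) and \ref{prop:extend}, the bundle $\lambda(G)$ has a global section on $Q$ which is nonzero at $K$.

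By \eqref{eq:cj}, the restriction of $c_j$ to $\Lambda_q$ is zero for $j>q+1$. For $j\le q+1$, it is the class $c_j$ defined on $\Lambda_q$ by $\rho_1,\dots,\rho_q$. So Proposition \ref{prop:key}(3) gives
\[
\theta_{q+1}=[G]+\sum_{j\le q}n_j\theta_j,\qquad n_j=-\delta_j(G)\ge0 .
\]
By induction, $\Theta_1,\dots,\Theta_q$ are globally generated. Hence $K$ is not a base point of $\Theta_{q+1}$.
\end{proof}

\noindent\textbf{Claim 2.} The line bundle $\Theta=\Theta_1\otimes\dots\otimes\Theta_{n+1}$ is very ample.

\begin{proof}
We must show that $H^0(Q,\Theta)\to H^0(\xi,\Theta)$ is surjective for every subscheme $\xi\subset Q$ of length two. The subschemes for which this fails form a closed $B$-stable subset of the projective scheme $\mathrm{Hilb}^2(Q)$. We may therefore assume that $\xi$ is $B$-stable. Its points are then $B$-fixed, since $B$ is connected. Let $K$ be one of them.

Call a section of a line bundle \emph{separating} if it vanishes at a point of $\xi$ but its restriction to $\xi$ is not zero. By Claim 1, the bundle $\Theta$ has a section which vanishes nowhere on $\xi$. So it is enough to find a separating section of $\Theta$.

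Take $m=\rho_n$, and let $W_0$ be the kernel of $S^r_m\to H^0(\xi\times\PP^n,\cF(m))$. It is a $B$-stable subspace of $H^0(K(m))$, and it is a proper subspace. Indeed, $K(m)$ is globally generated. If $W_0$ were equal to $H^0(K(m))$, the universal kernel over $\xi$ would contain the constant family $K\otimes\cO_\xi$. The two would then coincide, as they have the same Hilbert polynomial, and the inclusion $\xi\to Q$ would factor through a reduced point.

Among the monomials of $H^0(K(m))$ outside $W_0$, choose $v$ so that the sum of the indices of its variables is maximal. Let $W$ be the set of all the other monomials of $H^0(K(m))$. If an upward move took some $u\in W$ to $v$, then $u$ would lie outside $W_0$ and would have a larger sum of indices. Hence $W$ is closed under upward moves. Let $\fa$ and $G$ be given by Proposition \ref{prop:key} for this set $W$, for which $w=1$.

The subscheme $\xi$ lies in $Q_G$. Let $u_1,\dots,u_d$ be the basis of Proposition \ref{prop:key}(1). By Proposition \ref{prop:key}(2), the monomial $v$ also defines a section of $\mathcal V$. This section vanishes at $K$, because the fibre of $\mathcal V$ at $K$ injects into $H^0(F(m))$. It is not zero on $\xi$, because $v\notin W_0$.

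The section $\sigma=u_1\wedge\dots\wedge u_d$ is nonzero at $K$. If it vanishes at another point of $\xi$, it is separating. Otherwise the $u_i$ form a basis of $\mathcal V|_\xi$, and $v=\sum f_iu_i$ with functions $f_i\in\cO_\xi$ which vanish at $K$ and are not all zero. If $f_i\ne0$, replacing $u_i$ by $v$ gives an exterior product whose restriction to $\xi$ is $f_i\sigma$, and which is therefore separating. In both cases, Proposition \ref{prop:extend} provides a separating global section of $\lambda(G)$.

Finally,
\[
\Theta\cong\lambda(G)\otimes\bigotimes_{j=1}^{n+1}\Theta_j^{\,1-\delta_j(G)},
\]
and the exponents are nonnegative by Proposition \ref{prop:key}(3). By Claim 1, the second factor has a section which vanishes nowhere on $\xi$. Multiplying by it gives a separating section of $\Theta$.
\end{proof}

\section{The proof of Theorem B}

We assume that $p$ has no gaps. The curves of the next lemma are pencils of lexicographic type. For curves in $\PP^3$, such pencils are among the cycles used by Gotzmann \cite{Gotzmann11}.

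\begin{lemma}\label{lem:curves}
For every $j\in J$ there is a morphism $\PP^1\to Q$ along which $\lambda(\gamma)$ has degree $\delta_j(\gamma)$ for all $\gamma$.
\end{lemma}

\begin{proof}
Suppose that we are given subsheaves $K^-\subset K^+\subset\cO^r$, a sheaf $M$ with $[K^-]+[M]=[K]$, and a pencil of injective maps $M\to K^+/K^-$. The preimages in $K^+$ of the images of these maps define a morphism $\PP^1\to Q$. The universal kernel pulls back to an extension of $\cO_{\PP^1}(-1)\boxtimes M$ by $\cO_{\PP^1}\boxtimes K^-$. So $\lambda(\gamma)$ has degree $\chi([M]\cdot\gamma)$, and it suffices to find such data with $[M]=c_j$.

Let $j_0\le j\le n$, so that $b_j>0$. With the notation of Theorem \ref{th:classical}, put
\[
I^-=(g_1,\dots,g_{j-1}),\qquad I^+=I^-+(g_j/x_j,\dots,g_n/x_j),
\]
and $K^\pm=\cO^{s-1}\oplus\widetilde{I^\pm}$. Let $y=x_1^{b_1}\cdots x_{j-1}^{b_{j-1}}$. Since $I^-:y=(x_1,\dots,x_{j-1})$, the module $(I^-+yS)/I^-$ is free of rank one over $k[x_j,\dots,x_{n+1}]$. It contains $I^+/I^-$. Hence multiplication by the nonzero forms of $\langle x_j,x_{j+1}\rangle$ is a pencil of injective maps from $M=(K^+/K^-)(-1)$ to $K^+/K^-$. For the form $x_j$, the image is the sheaf of $I/I^-$. Its class is $t^{\rho_j}h^{j-1}-[L_j/L]$, which is $c_j$ by \eqref{eq:cj2}.

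Let $j=1$ and $s<r$. Take $K^-=\cO^{s-1}$, $K^+=\cO^{s+1}$, $M=\widetilde I$, and the maps $f\mapsto f(\alpha\be_s+\beta\be_{s+1})$. We have $[I]=c_1$ by \eqref{eq:class} and \eqref{eq:cj2}.

Let $j=n+1\in J$. Let $K^+$ be the sheaf of the lexicographic module with exponents $b_1,\dots,b_{n-1},b_n-1$, so that $[K^+]=[K]+h^n$. Some fibre of $K^+$ has dimension at least two. This is clear if $s\ge2$. If $s=1$ and $\rho_n-\rho_1\ge2$, it holds because $K^+$ is a twist of the ideal sheaf of a nonempty subscheme of codimension at least two. Thus $K^+$ has a quotient $K^+/K^-\cong k(x)^2$ for some point $x$, and we take $M=k(x)$.
\end{proof}

The very ample bundle $\Theta$ has degree one along each of these morphisms. So they are embeddings, and their images $C_j$ are lines for $\Theta$.

\begin{lemma}\label{lem:trivial}
If $j\notin J$, then $\Theta_j$ is trivial.
\end{lemma}

\begin{proof}
Suppose first that $j<j_0$. Then $\rho_j=0$, and either $j\ge2$ or $s=r$. Let $G=\cO_{\Lambda_{j-1}}(-1)$. By \eqref{eq:cj2}, each $c_i$ restricts to $h^{i-1}$ on $\Lambda_{j-1}$, so $[G]=\theta_j$. On a transverse $j$-plane, the restriction of $K$ is $0$-regular and has exactly $s$ independent sections, so it is a trivial subbundle of $\cO^r$. Hence, for good $g$, the complex $F\Lt gG$ is a sum of $r-s$ copies of $gG$. It has no cohomology, since $j\ge2$ or $s=r$.

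Thus the complex $\mathcal C$ in the proof of Proposition \ref{prop:extend} is acyclic outside a closed subset which has codimension at least two in each fibre over $Q$. The resulting trivialisation of $\det\mathcal C$ and its inverse both extend to $Q\times\GL_{n+1}$. So $\Theta_j$ is trivial.

Suppose now that $j=n+1$, so that $s=1$ and $\rho_n-\rho_1\le1$. By \eqref{eq:cj}, we have $\delta_i(\cO(\rho_n-1))=0$ for $i\le n$, so $\theta_{n+1}=[\cO(\rho_n-1)]$. Since $[K]=c_1$, we also have $\chi(K(\rho_n-1))=0$. By Lemma \ref{lem:reg}, the sheaf $K(\rho_n-1)$ then has no cohomology, for every $K\in Q$. Hence $\Theta_{n+1}$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{lem:trivial},
\[
\lambda(\gamma)\cong\bigotimes_{j\in J}\Theta_j^{\,\delta_j(\gamma)} .
\]
By Lemma \ref{lem:curves}, the exponents are the degrees of $\lambda(\gamma)$ on the curves $C_j$. So the $\Theta_j$ with $j\in J$ form a basis. The exponents are nonnegative if $\lambda(\gamma)$ is nef, and positive if it is ample. If they are nonnegative, $\lambda(\gamma)$ is globally generated by Theorem A. If they are positive, $\lambda(\gamma)$ is the product of the very ample bundle $\Theta$ and of a globally generated bundle, so it is very ample.
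\end{proof}

\section{Complements and an example}

We first check that Theorem B covers the Hilbert schemes of nondegenerate varieties.

\begin{proposition}\label{prop:gaps}
The Hilbert polynomial of an integral nondegenerate subvariety $Z\subset\PP^n$ of codimension at least two has no gaps.
\end{proposition}

\begin{proof}
The first index $j_0$ with $b_{j_0}>0$ is the codimension of $Z$, and $b_{j_0}=\deg Z\ge2$. Suppose that $b_j=0$ for some $j>j_0$. The section of $Z$ by a general $j$-plane has positive dimension, so it is integral and nondegenerate. We may therefore assume that $j=n$.

The generators of $L$ then involve neither $x_n$ nor $x_{n+1}$. So the first difference of the Hilbert function of $L$ is the Hilbert function of $L^{(n-1)}$. Let $K$ be the ideal sheaf of $Z$ and let $H$ be a general hyperplane. Lemma \ref{lem:reg}, applied on $H$, gives
\[
h^0(K(e))-h^0(K(e-1))\le h^0(K|_H(e))\le h^0(\widetilde L(e))-h^0(\widetilde L(e-1)).
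\]
We sum over $2\le e\le\rho_n$ and use the equality $h^0(K(\rho_n))=h^0(\widetilde L(\rho_n))$. This yields $h^0(K(1))\ge h^0(\widetilde L(1))$. But $x_1\in L$, because $b_1=0$. So $Z$ is degenerate, a contradiction.
\end{proof}

If $X\subset\PP^n$ is a closed subscheme and $E$ is a globally generated sheaf on $X$, every Quot scheme of $E$ is a closed subscheme of some $Q$. Theorem A therefore applies to it by restriction. The result can remain optimal on these subschemes.

\begin{proposition}
Let $r=s=1$ and assume that $p$ has no gaps. If $X\subset\PP^n$ contains a linear subspace of dimension $\deg p+2$, then statements {\rm 1)} and {\rm 2)} of Theorem B hold for the restriction of $\lambda(\gamma)$ to $\mathrm{Hilb}^p(X)$.
\end{proposition}

\begin{proof}
It suffices to place the curves $C_j$ in $\mathrm{Hilb}^p(X)$. We have $j_0=n-\deg p$, so we may take the linear subspace to be $\Pi_{j_0-1}$. The curves $C_j$ with $j\le n$ parametrise subschemes of $\Pi_{j_0}$. For $C_{n+1}$, the subscheme defined by $K^+$ is nonempty and has codimension at least two in $\Pi_{j_0-1}$. So $k(x)^2$ can be chosen as a quotient of its ideal sheaf in $\Pi_{j_0-1}$.
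\end{proof}

The Pl\"ucker bundles are expressed in our generators as follows, in additive notation and with the binomial coefficients read as polynomials in $m$:
\begin{equation}\label{eq:plucker}
\lambda_m=\sum_{j=1}^{n+1}P_j(m)\,\Theta_j,\qquad
P_j(m)=1+\sum_{i=j}^n\binom{m-\rho_i+n-i}{n+1-i}.
\end{equation}
This gives a counterpart of Macaulay's theorem for families. For any flat family of quotients over a smooth projective curve, the polynomial $m\mapsto\deg\lambda_m$ is a combination of the $P_j$ with nonnegative integer coefficients. When $p$ has no gaps, only the indices $j\in J$ occur, and each such $P_j$ is realised by the curve $C_j$.

\begin{example}\label{ex:curves}
Let $Q$ be the Hilbert scheme of curves of degree $d$ and arithmetic genus $g$ in $\PP^n$, with $n\ge3$ and $b=\binom{d-1}2-g>0$. Then $b_{n-1}=d$, $b_n=b$ and $J=\{n-1,n,n+1\}$. Formula \eqref{eq:plucker} gives
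\begin{align*}
\Theta_{n-1}&=\lambda_2-2\lambda_1+\lambda_0,\\
\Theta_n&=\lambda_{d-1}-\lambda_{d-2},\\
\Theta_{n+1}&=\lambda_{d+b-1}-\binom b2\Theta_{n-1}.
\end{align*}
The first of these is the Chow bundle. Thus one can subtract $\binom b2$ times the Chow bundle from $\lambda_{d+b-1}$ without creating base points, and subtracting it once more destroys nefness. In the Pl\"ucker embedding in degree $d+b$, the Gotzmann number, the curve $C_{n-1}$ has degree $\binom{b+1}2+1$. In the embedding of Theorem A it is a line.

Suppose finally that $k=\mathbb C$, $n=3$, $d\ge3$ and $g\le(d-2)^2/4$. Gotzmann proved that the rational Chow group of one-cycles on $Q$ has dimension three \cite{Gotzmann11}. It is therefore spanned by the three curves $C_j$, and every line bundle $M$ on $Q$ is numerically equivalent to $\sum_j(M\cdot C_j)\,\Theta_j$. By Theorem B, every nef line bundle on this Hilbert scheme is numerically equivalent to a globally generated one, and every ample line bundle to a very ample one.
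\end{example}

\end{document}
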